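\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VecT}{\mathbf{Vec^T}}
\newcommand{\vecT}{\mathbf{vec^T}}

\title{Natural Dualities and Lifespan Functors by~Linear~Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of the theorems of Bauer and Schmahl on lifespan functors of persistence modules, for an arbitrary totally ordered index set. Their natural duality between absolute and relative persistent homology follows from two identities between subspaces of a chain complex. Their classification of projective and injective pointwise finite-dimensional modules follows by extending a morphism one vector at a time, without interval decompositions or derived limits. The effect of the lifespan functors on barcodes and images is read off from two submodules, without matching diagrams or Puppe-exact categories.
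\end{abstract}

\section{Introduction}

A filtration $X=(X_t)_t$ of a space $A$ has an absolute \emph{persistent homology} $H_*(X)$, formed by the vector spaces $H_*(X_t)$, and a relative one $H_*(A,X)$, formed by the vector spaces $H_*(A,X_t)$. Under finiteness assumptions, each is described by a collection of intervals, its \emph{barcode}. De Silva, Morozov, and Vejdemo-Johansson \cite{dSMV} showed that for a finite filtered complex the two barcodes carry the same information, so that an algorithm may compute whichever is cheaper.

Their argument splits the filtered chain complex into pieces, and a map of filtrations need not respect such a splitting. Bauer and Schmahl \cite{BS} found a formulation that involves no choices. They attach to every persistence module $M$ a \emph{mortal part} $M^\dagger$, a \emph{nascent part} $M^*$, and several further \emph{lifespan functors}. We take as their main theorem the duality of their title \cite[Theorem~6.2]{BS}, which consists of a natural isomorphism
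\[
H_{d-1}(X)^\dagger\cong H_d(A,X)^*
\]
and two companions for the remaining parts. It has since been used to compute image persistence \cite{BS2}; for dualities with several parameters, see \cite{BLL}. Their other principal theorem \cite[Theorem~5.5]{BS} says that among pointwise finite-dimensional modules, $M$ is projective exactly when $M^\dagger=0$ and injective exactly when $M^*=0$. We prove both theorems in full, together with the statements that turn the duality into one about barcodes and images.

For the duality (Theorem~\ref{thm:duality}), we write all the modules involved as subquotients of the chain complex of $A$. Two of the three isomorphisms then come from the modular law, and the third is the boundary operator. The saving in this step is limited. The proof in \cite{BS} is also short once the long exact sequence of a pair and its naturality are granted, and our computation establishes by hand the exactness used there. What we gain is a proof of a few lines that quotes no homological algebra.

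The savings in the other steps are larger. In \cite{BS}, the effect of the lifespan functors on barcodes is obtained by identifying barcodes with matching diagrams, constructing limits and colimits of these, and comparing the result with vector spaces. Images are handled by the snake lemma in Puppe-exact categories. We replace both arguments by direct inspection of elements (Propositions~\ref{prop:images} and~\ref{prop:barcode}). The classification of projectives and injectives is deduced in \cite{BS} from the interval decomposition theorem \cite{CB,BCB} and from the vanishing of derived inverse limits. Our proof (Theorem~\ref{thm:classification}) uses neither. It also gives injectivity among all persistence modules.

The tools are classical. The elementwise description of $M^\dagger$ goes back to H\"oppner and Lenzing \cite{HL}, as noted in \cite{BS}, and subquotients of a chain complex are used for images in \cite{BS2}. Extending a morphism by one element is Baer's argument \cite{Baer}, and the stabilization of nested subspaces is used as in \cite{CB,BCB}. Indecomposable injective diagrams were determined by H\"oppner \cite{Hop}, and for the real line there are classifications in \cite{BM,IRT}. Another route to injectivity combines Brune's flatness criterion (see \cite[Theorem~3.1]{Lerch}) with the duality between flat and injective modules (see \cite{HP} for $\mathbb{Z}^n$). Our argument needs neither of these results. We do not treat the statements of \cite{BS} about general Puppe-exact categories or about the category of barcodes itself.

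\subsubsection*{Outline}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:lifespan} describes the lifespan functors by elements and determines their effect on images and barcodes. Projectives and injectives are classified in Section~\ref{sec:inj}, and the duality is proved in Section~\ref{sec:duality}. The proofs of the two theorems are independent of each other and use from Section~\ref{sec:lifespan} only the opening subsection.

\subsubsection*{Notation and Conventions}
The letter $T$ denotes a non-empty totally ordered set, $\mathbf T$ the associated category, and $\F$ a field. Homology is singular homology over $\F$. Numbered references to \cite{BS} follow the arXiv version.

\section{Preliminaries}\label{sec:prelim}

A \emph{persistence module} $M$ is a functor from $\mathbf T$ to $\F$-vector spaces. For $x\in M_t$ and $u\ge t$, we write $x_u\in M_u$ for the image of $x$ under the structure map. Persistence modules form a category $\VecT$, and the \emph{pointwise finite-dimensional} (p.f.d.) ones form a full subcategory $\vecT$. In both, kernels, images, and cokernels are computed pointwise. The constant module with value $V$ is denoted by $\Delta V$.

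An \emph{interval} is a non-empty convex subset $I\subseteq T$. The module $C(I)$ equals $\F$ on $I$, with identity maps, and is zero elsewhere; we also set $C(\emptyset)=0$. If $M\cong\bigoplus_a C(I_a)$, the family $(I_a)_a$ is a \emph{barcode} of $M$.

A \emph{filtration} is a functor $X$ from $\mathbf T$ to topological spaces with injective structure maps. Each $X_t$ then injects into $A=\colim X$, so $C_*(X_t)$ is a subcomplex of $C_*(A)$. The homology of these subcomplexes is the persistence module $H_*(X)$, and the homology of the quotients $C_*(A)/C_*(X_t)$ is the persistence module $H_*(A,X)$.

\section{Lifespan Functors in Terms of Elements}\label{sec:lifespan}

We first recall the functors of \cite{BS} and express them through two submodules. Their behavior on images and on barcodes then follows by looking at these submodules.

\subsection{Two Submodules}

Every persistence module $M$ comes with canonical morphisms
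\[
\Delta\lim M\xrightarrow{\ \epsilon\ }M\xrightarrow{\ \eta\ }\Delta\colim M .
\]

\begin{defi}[\cite{BS}]
The \emph{mortal}, \emph{immortal}, \emph{ancient}, and \emph{nascent parts} of $M$ are
\[
M^\dagger=\ker\eta,\qquad M^\infty=\im\eta,\qquad M^{-\infty}=\im\epsilon,\qquad M^*=\coker\epsilon .
\]
The \emph{unborn complement} is $M^\triangleleft=\coker\eta$, and the \emph{ghost complement} is $M^\triangleright=\ker\epsilon$.
\end{defi}

We call an element of $\lim M$, that is, a compatible family of vectors indexed by all of $T$, a \emph{thread}. The usual constructions of directed colimits and of limits give
\begin{equation}\label{eq:elements}
\begin{aligned}
M^\dagger_t&=\{x\in M_t\mid x_u=0\text{ for some }u\ge t\},\\
M^{-\infty}_t&=\{x\in M_t\mid x\text{ lies on a thread}\}.
\end{aligned}
\end{equation}
Moreover, $M^\infty\cong M/M^\dagger$ and $M^*=M/M^{-\infty}$. The remaining four lifespan functors are defined as the kernels, images, and cokernels of the composites $M^\dagger\to M\to M^*$ and $M^{-\infty}\to M\to M^\infty$. They are therefore
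\begin{equation}\label{eq:others}
\begin{aligned}
M^{-\infty,\dagger}&=M^\dagger\cap M^{-\infty},& M^{\dagger,*}&\cong M^\dagger/M^{-\infty,\dagger},\\
M^{*,\infty}&\cong M/(M^\dagger+M^{-\infty}),& M^{-\infty,\infty}&\cong M^{-\infty}/M^{-\infty,\dagger}.
\end{aligned}
\end{equation}

\subsection{Images, Kernels, and Cokernels}

The next statement is \cite[Theorem~3.10]{BS} for persistence modules.

\begin{prop}\label{prop:images}
Let $g\colon M\to N$ be a morphism with image $L$.
\begin{enumerate}
\item If $\colim g$ is injective, then
\[
\im g^\dagger=L^\dagger,\quad \im g^\infty\cong L^\infty\cong M^\infty,\quad \ker g^\dagger=\ker g,\quad \ker g^\infty=0 .
\]
\item If $\lim g$ is surjective, then
\[
\im g^*=L^*,\quad \im g^{-\infty}=L^{-\infty}=N^{-\infty},\quad \coker g^*\cong\coker g,\quad \coker g^{-\infty}=0 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) Since $\eta\circ g=\Delta(\colim g)\circ\eta$, we have $g^{-1}(N^\dagger)=M^\dagger$. In particular $\ker g\subseteq M^\dagger$. By \eqref{eq:elements}, $L^\dagger=L\cap N^\dagger=g(M^\dagger)$. So $g$ induces $M/M^\dagger\cong L/L^\dagger\hookrightarrow N/N^\dagger$.

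(2) Each thread of $N$ comes from a thread of $M$, so $N^{-\infty}=g(M^{-\infty})\subseteq L^{-\infty}\subseteq N^{-\infty}$, and equality holds throughout. Hence $g^*$ has image $L/N^{-\infty}=L^*$ and cokernel $N/L$.
\end{proof}

\subsection{Barcodes}

Call an interval $I$ \emph{mortal} if some element of $T$ is greater than all elements of $I$, and \emph{immortal} otherwise. Call it \emph{nascent} if some element of $T$ is smaller than all elements of $I$, and \emph{ancient} otherwise. We associate these four properties with the symbols $\dagger$, $\infty$, $*$, and $-\infty$, in this order. The following contains \cite[Corollaries~4.7 and~4.8]{BS}.

\begin{prop}\label{prop:barcode}
Let $M=\bigoplus_a C(I_a)$. Each of the eight lifespan functors sends $M$ to the sum of those $C(I_a)$ for which $I_a$ has the properties named in its superscript. The canonical maps between these modules and $M$ are inclusions of summands and projections onto summands.
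\end{prop}
\begin{proof}
A vector $x\in M_t$ has non-zero coordinates for only finitely many intervals. It vanishes at some later index exactly when all of these are mortal. This proves the claim for $M^\dagger$.

If $x$ lies on a thread, it has a preimage at every index $s\le t$, so its coordinates at nascent intervals vanish. Conversely, an ancient interval $I_a$ is closed downwards, so the family that is $1$ on $I_a$ and $0$ elsewhere is a thread of $C(I_a)$. This proves the claim for $M^{-\infty}$.

The other six functors arise from these two submodules by the intersections, sums, and quotients listed above, and these are formed summand by summand.
\end{proof}

\begin{rem}
Colimits commute with direct sums, so $M^\triangleleft\cong\bigoplus C(T\setminus I_a)$, summed over the immortal intervals. If $T$ has a least element, then $\lim$ is evaluation at that element, and likewise $M^\triangleright\cong\bigoplus C(T\setminus I_a)$, summed over the ancient intervals.
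\end{rem}

\section{Injectivity and Projectivity by Extension}\label{sec:inj}

We now prove \cite[Theorem~5.5]{BS}, with the additional condition (1d).

\begin{thm}\label{thm:classification}
Let $M$ be a p.f.d.\ persistence module.
\begin{enumerate}
\item These conditions are equivalent: \textup{(a)} the structure maps of $M$ are surjective; \textup{(b)}~$M^*=0$; \textup{(c)} $M$ is injective in $\vecT$; \textup{(d)} $M$ is injective in $\VecT$.
\item These conditions are equivalent: \textup{(a)} the structure maps of $M$ are injective; \textup{(b)}~$M^\dagger=0$; \textup{(c)} $M$ is projective in $\vecT$.
\end{enumerate}
\end{thm}
\begin{proof}
(1a)$\Rightarrow$(1d). Let $N\subseteq P$ be persistence modules and $f\colon N\to M$ a morphism. By Zorn's lemma, we may assume that $f$ extends to no larger submodule of $P$. Suppose there is a vector $x\in P_t\setminus N_t$. For each $u\ge t$ with $x_u\in N_u$, let
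\[
S_u=\{m\in M_t\mid m_u=f(x_u)\}.
\]
These are affine subspaces of $M_t$. They are non-empty by (a), and $S_u\subseteq S_v$ for $u\le v$. Since $M_t$ is finite-dimensional, one of least dimension is contained in all the others. Choose $m$ in it, or take $m=0$ if there is no such $u$. Keep $f$ unchanged at indices below $t$, and for $u\ge t$ extend it to $N_u+\F x_u$ by
\[
n+\lambda x_u\longmapsto f(n)+\lambda m_u .
\]
This is well defined, because either $x_u\notin N_u$ or $m_u=f(x_u)$. The formula commutes with the structure maps, so we have extended $f$ to a larger submodule, a contradiction. Thus $N=P$.

(1d)$\Rightarrow$(1c) is immediate.

(1c)$\Rightarrow$(1b). A vector $m\in M_t$ defines a morphism $C(\{u\mid u\ge t\})\to M$ that sends $1$ to $m_u$ at the index $u$. Extend it to $C(T)$. The images of $1$ form a thread through $m$, so $M^{-\infty}=M$.

(1b)$\Rightarrow$(1a). A vector on a thread has a preimage at every earlier index.

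(2) Conditions (a) and (b) are equivalent by \eqref{eq:elements}. Taking dual spaces pointwise is a contravariant equivalence between $\vecT$ and $\mathbf{vec^{T^{\mathrm{op}}}}$. It exchanges injective with surjective structure maps, and projective with injective objects. So (a)$\Leftrightarrow$(c) is part (1) for the opposite order.
\end{proof}

\begin{rem}
The proof of (1c)$\Rightarrow$(1b) does not use that $M$ is p.f.d. Hence every injective object of $\VecT$ has vanishing nascent part, a point left open in \cite[Remark~5.6]{BS}. This is an instance of the flabbiness of injective sheaves; compare \cite{Mil}. The same remark in \cite{BS} asserts that the real-indexed module $C((-\infty,0))$ is not injective in $\VecT$. By (1d) it is injective, in agreement with \cite[Lemma~2.1]{BCB}.
\end{rem}

\section{Natural Dualities at the Chain Level}\label{sec:duality}

We prove the duality for a single filtration, under the hypothesis of \cite{BS}, and then apply it to images.

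\subsection{Absolute and Relative Homology}

\begin{defi}[\cite{BS}]
A filtration $X$ with colimit $A$ is \emph{colimit proper} if both canonical maps $\colim H_*(X)\to H_*(A)\to\lim H_*(A,X)$ are isomorphisms.
\end{defi}

\begin{thm}\label{thm:duality}
For a colimit proper filtration $X$ with colimit $A$ and every $d$, there are isomorphisms, natural in $X$,
\[
H_{d-1}(X)^\dagger\cong H_d(A,X)^*,\qquad
H_d(X)^\triangleleft\cong H_d(A,X)^{-\infty},\qquad
H_d(X)^\infty\cong H_d(A,X)^\triangleright .
\]
\end{thm}
\begin{proof}
Let $Z$ and $B$ be the cycles and boundaries of $C_*(A)$. Fix $t$ and put $E=C_*(X_t)$. By colimit properness, $\eta$ for $H_*(X)$ and $\epsilon$ for $H_*(A,X)$ are, at the index $t$, the maps
\[
\frac{Z\cap E}{\partial E}\xrightarrow{\ \eta\ }\frac{Z}{B}\xrightarrow{\ \epsilon\ }\frac{\partial^{-1}E}{B+E}
\]
induced by the identity of $C_*(A)$. Since $B\subseteq Z$ and $Z=\ker\partial$, we have
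\[
B+(Z\cap E)=Z\cap(B+E)\qquad\text{and}\qquad\partial^{-1}(\partial E)=Z+E .
\]
The first identity says $\im\eta=\ker\epsilon$, whence also $\coker\eta\cong\im\epsilon$. These are the third and the second isomorphism. As $\partial$ maps $\partial^{-1}E$ onto $B\cap E$, the second identity says that $\partial$ induces an isomorphism of degree $-1$,
\[
\coker\epsilon=\frac{\partial^{-1}E}{Z+E}\xrightarrow{\ \cong\ }\frac{B\cap E}{\partial E}=\ker\eta ,
\]
which is the first. All three are induced by the identity or by $\partial$. They therefore commute with the structure maps and with the chain maps induced by morphisms of filtrations.
\end{proof}

\subsection{Images of Morphisms}

Let $f\colon X\to Y$ be a morphism of colimit proper filtrations and $\phi=\colim f$. We write $H_*(\phi,f)$ for the induced morphism in relative persistent homology.

\begin{cor}
If $H_{d-1}(\phi)$ is injective and $H_d(\phi)$ is surjective, then
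\[
(\im H_{d-1}(f))^\dagger\cong(\im H_d(\phi,f))^*
\qquad\text{and}\qquad
(\im H_{d-1}(f))^\infty\cong H_{d-1}(\colim X,X)^\triangleright .
\]
If both images have barcodes, then the mortal intervals of $\im H_{d-1}(f)$ and the nascent intervals of $\im H_d(\phi,f)$ are barcodes of the same module.
\end{cor}
\begin{proof}
Colimit properness identifies $\colim H_{d-1}(f)$ with $H_{d-1}(\phi)$ and $\lim H_d(\phi,f)$ with $H_d(\phi)$. Proposition~\ref{prop:images} and Theorem~\ref{thm:duality} now give
\[
(\im H_{d-1}(f))^\dagger=\im\big(H_{d-1}(f)^\dagger\big)\cong\im\big(H_d(\phi,f)^*\big)=(\im H_d(\phi,f))^*
\]
and $(\im H_{d-1}(f))^\infty\cong H_{d-1}(X)^\infty\cong H_{d-1}(\colim X,X)^\triangleright$. The last assertion follows from Proposition~\ref{prop:barcode}.
\end{proof}

\end{document}
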